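# Causal effects under unmeasured latent Gaussian spatial confounding: nonparametric identification at fixed resolution, with minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariate adjustment fails when an unrecorded spatial field drives both exposure and outcome. The available spatial remedies need either sites that become arbitrarily close or a linear model with a structured covariance. We show that both requirements can be dropped. Each unit is an arbitrary unknown function of a latent Gaussian field and independent noise. The field has unknown dimension, and its covariance is an unknown scale mixture of Gaussian kernels, a class that contains all Matérn correlations. On any planar lattice, however coarse, the law of the data determines the law of replicates drawn at a single site. If the exposure is unconfounded given the field and has non-spatial variation, this identifies the average treatment effect, stochastic-intervention effects and the collection of sufficient adjustment sets. On an equally spaced line, even the sign of the effect is unidentified. For the overlap-weighted effect we characterize all identifying site sets: the reciprocals of the distinct squared distances must have a divergent sum. By the Guth–Katz theorem, every planar set of positive density qualifies. We construct a consistent estimator of the average treatment effect from one realization. For confounding of smoothness $\alpha$, the minimax error of the overlap-weighted effect has exact order $(\log\log n)^{-\alpha/2}$ on the square grid, $(\log\log n)^{-\alpha}$ on grids of higher dimension, and $(\log n)^{-\alpha}$ on a jittered grid. No separated design does better.

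## 1. Introduction

A search among adjustment sets cannot succeed if an important confounder was never recorded. With spatial data this is the usual worry. Local health conditions, for instance, may influence both the adoption of a policy and the incidence it is meant to reduce. Such confounders are spatially correlated, so one hopes that location can substitute for them [1]. Comparing units at almost the same place would remove the bias, but most studies contain no such units. Enlarging the study region adds sites without bringing any two of them closer.

H.-H. Huang [2] models units as functions of a latent Gaussian field and independent noise, observed at separated sites. That paper uses the model, through Mehler's expansion, to correct standard errors. It assumes unconfoundedness given the measured covariates, and leaves unmeasured spatial confounding and interference outside its scope. We take the model and the expansion from there, and show that they can also remove the confounding.

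Earlier positive results are of two kinds. Under infill sampling, effects can be recovered by local comparisons [3–5]. At separated sites, identification is known for linear Gaussian models under parametric or spectral restrictions [6–8]. On the negative side, X. Huang [9] proves that on a fixed lattice the assumption that confounding vanishes at high frequencies identifies nothing, not even a sign. To our knowledge, no earlier result identifies an effect at fixed resolution when both the causal mechanisms and the covariance are nonparametric. We prove four results.

(i) *Identification at any spacing.* On a lattice of rank at least two, the data determine the joint law of independent replicates that share one value of the latent field (Theorem 1). The standard causal estimands follow (Theorem 2). Irregular designs are also treated, including interference on jittered grids (Proposition 1).

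(ii) *An exact condition on the sites.* The overlap-weighted effect is identified if and only if the squared distances satisfy Müntz's condition (Theorem 3). A lattice identifies the average treatment effect if and only if its rank is at least two.

(iii) *A consistent estimator.* Matching along lattice rays, extrapolated to step length zero, is consistent without smoothness assumptions and without knowledge of the latent model (Theorem 4).

(iv) *Minimax rates.* We find the exact order of the minimax error for the overlap-weighted effect on grids and jittered grids (Theorem 5).

The rates in (iv) are logarithmic or slower, so identification should not be mistaken for precision. They show that any polynomial rate at fixed resolution must come from assumptions beyond those made here.

Section 2 treats identification, Section 3 the geometry of the sites, and Section 4 estimation. Section 5 compares the results with earlier theory. Appendix A contains the proofs.

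## 2. Causal framework and identification

### 2.1. The latent field and the causal assumptions

Units occupy a countable set $\mathcal D\subset\mathbb R^d$ whose points are at least one unit apart. The observation $O_s$ at site $s$ takes values in a standard Borel space.

**Assumption 1 (Latent Gaussian field).** $O_s=F(\Gamma_s,\varepsilon_s)$ for a measurable $F$ that does not depend on $s$. The $\varepsilon_s$ are i.i.d. and independent of $\Gamma$, a centred $\mathbb R^r$-valued Gaussian field on $\mathbb R^d$ with
$$
\operatorname{Cov}(\Gamma_s,\Gamma_{s'})=C(\|s-s'\|^2),\qquad C(t)=\int_{(0,\infty)}e^{-ut}\,M(du),\qquad C(0)=I_r. \tag{1}
$$
Here $M$ is a measure with values in the symmetric positive semidefinite matrices. The dimension $r$, the measure $M$, the map $F$ and the noise law are all unknown.

The normalization $C(0)=I_r$ loses nothing, since a linear map can be absorbed into $F$. For $r=1$, Schoenberg's theorem [10] says that (1) describes exactly the continuous radial correlations that are valid in every dimension and vanish at infinity. These include the Matérn, powered exponential and generalized Cauchy families. For $r>1$, (1) includes every linear model of coregionalization built from them. The class is invariant under rescaling, so the range may be far shorter than the site spacing.

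Some restriction on $C$ is unavoidable. A field whose correlation vanishes beyond distance one cannot be distinguished from unit-level noise.

For causal questions let $O=(X,W,Y)$, with covariates $X$, an exposure $W$ in a finite set $\mathcal W$, and $Y=Y(W)$. The potential outcomes $Y_s(w)$ are also fixed measurable functions of $(\Gamma_s,\varepsilon_s)$.

**Assumption 2 (Latent unconfoundedness and positivity).** For every $w$,
$$
Y_s(w)\perp\!\!\!\perp W_s\mid X_s,\Gamma_s,\qquad P(W_s=w\mid X_s,\Gamma_s)>0\quad\text{almost surely}.
$$

The field may confound and modify the effect in any way. What is excluded is confounding by the unit-level noise. Positivity asks the exposure to vary for non-spatial reasons, as in [3,4]. Without such variation, identification already fails in the linear model of coregionalization [8].

### 2.2. Identification at fixed resolution

A quantity is *identified* if it takes the same value in any two models that satisfy the stated assumptions and give the same law of the data. Let $K_z$ be the law of $F(z,\varepsilon_s)$, and put $\mathbf K=K_{\Gamma_0}$. This random probability measure is what infinitely many replicates at one site would reveal.

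A *jittered grid* has observed sites $s_i=2i+\delta_i$, $i\in\mathbb Z^d$. The $\delta_i$ are i.i.d., independent of everything else, and uniform on a centred ball of any fixed radius in $(0,1/2]$. A set is *relatively dense* if every point of $\mathbb R^d$ lies within a fixed distance of it.

**Theorem 1 (Recovery of replicates).** Under Assumption 1 with $d\ge2$, the law of $\mathbf K$ is identified in each of the following cases.

(a) $\mathcal D$ is a lattice of rank at least two.

(b) $\mathcal D$ is a jittered grid.

(c) $\mathcal D$ is any relatively dense set, and the covariance is a finite sum $\sum_a e^{-\|s-s'\|/\ell_a}\Sigma_a$. The number of terms, the ranges $\ell_a$ and the matrices $\Sigma_a\succeq0$ are unknown.

Case (c) is the exponential model of [2], including its version with several ranges. No case requires $z\mapsto K_z$ to be injective, continuous or complete. A single binary observation may be driven by a field of any dimension.

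The proof follows $k$ equally spaced units on a line as their step shrinks. For a measurable function $A$ of $k$ observations with $|A|\le1$, define
$$
H_A(t)=\mathbb E\int A\;d\bigl(K_{Z_1}\otimes\cdots\otimes K_{Z_k}\bigr),\qquad Z\sim N\{0,\Sigma(t)\},\quad \Sigma(t)=\bigl[C\{t(j-l)^2\}\bigr]_{j,l\le k}. \tag{2}
$$
This is the mean of $A$ at squared step $t$. On a lattice it is observable whenever $t$ is the squared length of a nonzero lattice vector. The value $H_A(0)$ is the mean of $A$ over $k$ replicates.

**Lemma 1 (Continuation in the squared step).** For each $k$ there is an open sector $\mathcal S_k\supset(0,\infty)$, depending only on $k$, with the following property. If $b>0$ and $k\|C(b)\|_{\rm op}\le1/2$, then $H_A$ extends holomorphically from $(0,\infty)$ to $\mathcal S_k\cup\{\operatorname{Re}t>b\}$, and $|H_A|\le2^{kr/4}$ there. If $A$ is a product of bounded functions of single observations, then $H_A(t)\to H_A(0)$ as $t\downarrow0$.

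On the half-plane, the squared lattice lengths are numerous enough to determine $H_A$. The sector then carries this information to $t=0$.

**Theorem 2 (Causal identification).** Under Assumptions 1 and 2, in each case of Theorem 1, the joint law of $\{X,W,Y(w)\}$ is identified for every $w$. For bounded measurable $\varphi$,
$$
\mathbb E\,\varphi\{X,W,Y(w)\}=\mathbb E\iint\varphi(x,v,y)\,\mathbf K(dy\mid x,w)\,\mathbf K(dx,dv). \tag{3}
$$

For integrable outcomes in a separable Hilbert space, such as quantile functions, this identifies the average treatment effect (ATE) $\Delta=\mathbb E\{Y(1)-Y(0)\}$. It also identifies the stochastic and incremental effects studied in [2].

The collection $\{J:Y(w)\perp\!\!\!\perp W\mid X_J\}$ of sufficient adjustment sets is a function of the same joint law. It is therefore identified without Gaussian covariates, without a detectability condition, and without assuming that the full covariate set is sufficient. In particular, the law of the data determines whether the collection is empty.

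### 2.3. Interference

Index the units of a jittered grid by $i\in\mathbb Z^d$, and let $N\subset\mathbb Z^d$ be a known finite set containing $0$. Suppose that $X_i$, $W_i$ and the potential outcomes $Y_i(\mathbf w)$, $\mathbf w\in\mathcal W^N$, are generated as in Assumption 1. The observed outcome is now $Y_i=Y_i(W_{i+N})$.

**Proposition 1 (Confounding with interference).** Let $d\ge2$, and let Assumption 2 hold with $Y_i(\mathbf w)$ in place of $Y_s(w)$ for every $\mathbf w$. Then the law of $\{X_0,Y_0(\mathbf w)\}$ is identified for every $\mathbf w$. Hence direct and spillover effects are identified.

## 3. Identifying site sets

### 3.1. An extrapolation identity

Let $W$ and $Y$ be real and square integrable, with $\mathbb E\operatorname{Var}(W\mid\Gamma)>0$. The exposure may now be continuous. Consider
$$
\theta=\frac{\mathbb E\operatorname{Cov}(W,Y\mid\Gamma)}{\mathbb E\operatorname{Var}(W\mid\Gamma)}. \tag{4}
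$$
This is the slope in the partially linear model $Y=\theta W+h(\Gamma)+e$ with $\mathbb E(e\mid W,\Gamma)=0$ [11], the usual target in work on spatial confounding. For binary $W$, under Assumption 2 without covariates, it is the overlap-weighted treatment effect [12]. It then equals $\Delta$ if the conditional effect is constant.

For a set $T\subset[1,\infty)$ write $\Lambda(T)=\sum_{t\in T}1/t$.

**Proposition 2 (Extrapolation error).** Under Assumption 1 there is a finite signed measure $\mu_{WY}$ on $(0,\infty)$ such that
$$
g_{WY}(t)=\mathbb EW\,\mathbb EY+\int e^{-ut}\mu_{WY}(du)
$$
equals $\mathbb E(W_sY_{s'})$ whenever $t=\|s-s'\|^2>0$. The analogous measures $\mu_{WW}$ and $\mu_{YY}$ are nonnegative, $|\mu_{WY}|\le(\mu_{WW}+\mu_{YY})/2$, and
$$
\theta=\frac{\mathbb E(WY)-g_{WY}(0)}{\mathbb E(W^2)-g_{WW}(0)}. \tag{5}
$$
Take nodes $1\le t_1<\dots<t_J$, with $\Lambda=\sum_j1/t_j$ and Lagrange weights $\omega_j=\prod_{i\ne j}t_i/(t_i-t_j)$. Let $\Xi$ be a sum of independent exponential variables with rates $t_1,\dots,t_J$. Then
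$$
g_{WY}(0)-\sum_j\omega_jg_{WY}(t_j)=\mathbb E\,\mu_{WY}[\Xi,\infty),\qquad P(\Xi\le\Lambda/2)\le e^{-\Lambda/6}. \tag{6}
$$
If consecutive nodes differ by at least $h$, then $\sum_j|\omega_j|\le e^{2t_J/h}$.

Polynomial extrapolation in squared distance thus removes confounding at all length scales above about $\Lambda^{-1/2}$. The link between exponential sums, interpolation and Müntz's theorem is classical; see Feller [13].

### 3.2. A necessary and sufficient condition

Let $T(\mathcal D)$ be the set of distinct nonzero squared distances in $\mathcal D$.

**Theorem 3 (Müntz dichotomy).** Suppose Assumption 1 holds.

(a) If $\Lambda\{T(\mathcal D)\}=\infty$, then $\theta$ is identified. This condition holds for every $\mathcal D\subset\mathbb R^2$ with $\liminf_{R\to\infty}R^{-2}\#\{s\in\mathcal D:\|s\|\le R\}>0$.

(b) If $\Lambda\{T(\mathcal D)\}<\infty$, there are three models with the same law on $\mathcal D$ in which $\theta$ and $\Delta$ are both negative, both zero and both positive. These models have binary $W$ and $Y$, satisfy Assumption 2, and have propensities in $[1/4,3/4]$.

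Since $\sum_jj^{-2}<\infty$, part (b) applies to $\mathbb Z$. Together with Theorem 2, it shows that a lattice identifies the ATE exactly when its rank is at least two.

The planar statement in (a) rests on the theorem of Guth and Katz [14] that $m$ points in the plane determine at least $cm/\log m$ distinct distances. This bound is just strong enough: our argument would fail with $m/(\log m)^{1+\epsilon}$.

## 4. Estimation from a single realization

We observe the $n=L^d$ units indexed by $\{1,\dots,L\}^d$, and assume that for some $\beta\in(0,1)$,
$$
\|C(t)\|_{\rm op}\le(1+t)^{-\beta}\qquad(t\ge1). \tag{7}
$$
Every covariance (1) with polynomial decay satisfies (7) for small enough $\beta$. Long-range dependence is allowed.

### 4.1. Extrapolated matching

Fix $w$. Given observations $o_j=(x_j,w_j,y_j)$, $j\le k$, let $A_k$ be the outcome $y_j$ at the first index with $x_j=x_1$ and $w_j=w$. Set $A_k=0$ if there is no such index.

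For each $t\in T(\mathbb Z^d)$ choose $v_t\in\mathbb Z^d$ with $\|v_t\|^2=t$. Let $\widehat H_k(t)$ be the average of $A_k(O_s,O_{s+v_t},\dots,O_{s+(k-1)v_t})$ over all such progressions in the sample. This is a matching estimator, biased because the matched units are far apart.

**Theorem 4 (Consistency).** Let the sites lie in $\mathbb Z^d$, $d\ge2$. There are integers $k_n$ and finitely supported real weights $(a_{n,t})_t$, depending only on $n$ and $d$, such that
$$
\mathbb E\Bigl\|\sum_ta_{n,t}\widehat H_{k_n}(t)-\mathbb EY(w)\Bigr\|^2\to0
$$
in every model satisfying Assumptions 1 and 2 and (7), provided $X$ takes finitely many values and the potential outcomes are bounded in a separable Hilbert space.

The estimator fits no latent model and does not use $r$, $M$ or $\beta$. Its weights come from a duality argument, so the result establishes estimability and is not offered as a practical procedure.

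### 4.2. Minimax rates

For $\alpha>0$, let $\mathcal P(\alpha,\beta,B)$ consist of the models for real $(W,Y)$ that satisfy Assumption 1, (7), and
$$
\mathbb EW^4,\ \mathbb EY^4\le B,\qquad \mathbb E\operatorname{Var}(W\mid\Gamma)\ge1/B,\qquad \mu_{WW}[u,\infty),\ \mu_{YY}[u,\infty)\le Bu^{-\alpha}\quad(u>0).
$$
The last condition measures the spatial smoothness of the confounding. The field $\pi_s=\mathbb E(W_s\mid\Gamma_s)$ has $\mathbb E(\pi_s-\pi_{s'})^2=2\int(1-e^{-u\|s-s'\|^2})\mu_{WW}(du)$. For $\alpha<1$ the tail bound is therefore equivalent, up to constants, to $\mathbb E(\pi_s-\pi_{s'})^2\lesssim\|s-s'\|^{2\alpha}$. For every $\alpha$, a Matérn covariance of smoothness $\alpha$ has a mixing tail of this order.

**Theorem 5 (Minimax rates).** Fix $d\ge1$, $\alpha>0$, $\beta\in(0,1)$ and $B\ge B_\alpha$, where $B_\alpha$ depends only on $\alpha$. As $n\to\infty$,
$$
\inf_{\widehat\theta}\sup_{\mathcal P(\alpha,\beta,B)}\mathbb E|\widehat\theta-\theta|\asymp
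\begin{cases}
1&\text{on }\mathbb Z,\\
(\log\log n)^{-\alpha/2}&\text{on }\mathbb Z^2,\\
(\log\log n)^{-\alpha}&\text{on }\mathbb Z^d,\ d\ge3,\\
(\log n)^{-\alpha}&\text{on a jittered grid.}
\end{cases}
$$
The upper bounds are attained by Lagrange extrapolation in (5), with nodes that do not depend on $\alpha$. No set of $n$ sites at mutual distance at least one has minimax error of smaller order than $(\log n)^{-\alpha}$. All lower bounds persist in the linear Gaussian submodel. They also hold for $\Delta$ in the binary submodel with Assumption 2 and propensities in $[1/4,3/4]$.

The exponent $\alpha/2$ on the square grid reflects the scarcity of integers that are sums of two squares. An arbitrarily small fixed jitter removes this arithmetic obstruction and gives a rate-optimal design.

## 5. Comparison with earlier identification theory

Table 1 lists the closest results.

**Table 1.** Identification under unmeasured spatial confounding.

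| Work | Sites | Model | Conclusion |
|---|---|---|---|
| Gilbert et al. [3,4] | Infill | Exposure with non-spatial variation | Identification and consistency |
| Datta and Stein [5] | Infill | Linear, Gaussian fields | Smoothness threshold for the slope |
| Schnell and Papadogeorgou [6]; Tang et al. [8] | Separated | Linear, parametric covariance | Slope identified under parameter conditions |
| X. Huang [9] | Fixed lattice | Linear, confounding vanishing at high frequency | Sign not identified |
| Present paper | Separated | Arbitrary $F$, covariance (1) | ATE identified; exact site condition and rates for $\theta$ |

There is no conflict with [9]. Its alternative models may differ freely below the grid scale, and it notes that restrictions linking fine and coarse scales can restore identification. Condition (1) is a nonparametric restriction of that kind. Theorem 3(b) shows that it is not sufficient on its own, since the geometry of the sites also matters.

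Proximal inference [15] and spatial nonlinear independent component analysis [16] recover latent structure under completeness or injectivity conditions, which we do not need. Papadogeorgou and Samanta [17] treat confounding with interference in a parametric Bayesian model.

Several of our tools have precedents. Matching on spatial proximity appears in [18]. Extrapolation to an unobservable design point underlies SIMEX [19] and difference-based variance estimation [20]. Qaqish and Li [21] use holomorphy to identify kernel parameters of observed Gaussian processes. Brown and Grabovsky [22] show that leftward extrapolation of completely monotone functions is unstable without further constraints.

## 6. Discussion

Within the latent Gaussian model, spatial dependence carries enough information to remove spatial confounding, even when no two units are close. For the overlap-weighted effect, the sum of the reciprocal squared distances decides whether this is possible. On grids, the growth of that sum also fixes the minimax rate.

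The assumptions are substantive. Observations are point-referenced, the field is stationary and isotropic, and (1) cannot be checked below the site spacing.

Three questions remain open. For the unweighted ATE with heterogeneous effects, we have consistency and lower bounds but no matching rate. On arbitrary deterministic irregular sites, we identify $\theta$ in the full class (1) but the ATE only for exponential components. Interference is treated only on jittered grids.

## Appendix A. Proofs

### A.1. Continuation and identification

We use two elementary facts.

(F1) The covariance matrix of $\Gamma$ at distinct points $x_j$ is positive definite. Indeed, its quadratic form is at least $\int\lambda(u)\sum_j\zeta_j^{\mathsf T}M(du)\zeta_j$, where $\lambda(u)>0$ is the least eigenvalue of the matrix $(e^{-u\|x_j-x_l\|^2})_{j,l}$.

(F2) If Euclidean random vectors $Z_m\to Z$ in probability and all have the same law, then $f(Z_m)\to f(Z)$ in $L^2$ for every bounded measurable $f$ with values in a separable Hilbert space. To see this, approximate $f$ in $L^2$ of the common law by a bounded continuous function.

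**Lemma 2 (Complex covariances).** Let $f:\mathbb R^m\to[-1,1]$ be measurable. The map $\Sigma\mapsto\int f\,dN(0,\Sigma)$ extends holomorphically to the complex symmetric matrices with $\operatorname{Re}\Sigma\succ0$. Suppose that for a real $\Sigma_0\succ0$,
$$
|\zeta^{\mathsf T}(\Sigma-\Sigma_0)\zeta|\le\tfrac12\zeta^{\mathsf T}\Sigma_0\zeta\qquad(\zeta\in\mathbb R^m). \tag{8}
$$
Then $\operatorname{Re}\Sigma\succ0$, and the extension has modulus at most $2^{m/4}$ at $\Sigma$.

*Proof.* If $\operatorname{Re}\Sigma\succ0$, a real change of basis brings $\Sigma$ to the form $\operatorname{diag}(1+i\lambda_j)$. Hence $\Sigma$ is invertible and $\operatorname{Re}\Sigma^{-1}\succ0$. Define $p_\Sigma$ by the Gaussian density formula, using the continuous branch of $(\det\Sigma)^{-1/2}$ on this convex set. It is holomorphic in $\Sigma$ and locally dominated by an integrable function, so $\int fp_\Sigma$ is holomorphic.

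In the diagonal basis, $\int|p_\Sigma|=\prod_j(1+\lambda_j^2)^{1/4}$. Condition (8) gives $\operatorname{Re}\Sigma\succeq\Sigma_0/2\succeq\pm\operatorname{Im}\Sigma$, so all $|\lambda_j|\le1$. ∎

*Proof of Lemma 1.* The matrix $\Sigma(t)$ is holomorphic for $\operatorname{Re}t>0$. By Lemma 2 with $m=kr$, it suffices to verify (8) on the half-plane and on a sector.

*The half-plane.* Let $\operatorname{Re}t>b$ and $j\ne l$. Cauchy–Schwarz for the positive semidefinite measure $M$ gives
$$
|\zeta_j^{\mathsf T}C\{t(j-l)^2\}\zeta_l|\le\|C(b)\|_{\rm op}\|\zeta_j\|\|\zeta_l\|.
$$
Summing over $j\ne l$ proves (8) with $\Sigma_0=I$.

*The sector.* For $\xi\in\mathbb R^k$ put $Q_\xi(t)=\sum_{j,l}\xi_j\xi_le^{-t(j-l)^2}$. We claim that for a constant $c_k$,
$$
|Q_\xi(t)|\le c_kQ_\xi(\tau)\qquad\text{whenever }\tau>0\text{ and }|t-\tau|\le\tau. \tag{9}
$$
For $t>0$, the Fourier representation
$$
\sqrt t\,Q_\xi(t)=(4\pi)^{-1/2}\int\Bigl|\sum_j\xi_je^{ijy}\Bigr|^2e^{-y^2/(4t)}\,dy
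$$
shows that $\sqrt t\,Q_\xi(t)$ is nonnegative and nondecreasing.

Every $Q_\xi$ lies in the span of $e^{-tj^2}$, $0\le j<k$. By the Vandermonde determinant, this span has a basis $h_p(t)=t^p+O(t^k)$, $0\le p<k$. As $\tau\to0$, $\tau^{-p}h_p(\tau z)\to z^p$ uniformly for $|z|\le2$. All norms on polynomials of degree below $k$ are equivalent. Hence there are $\tau_0>0$ and $c$, depending only on $k$, such that for $\tau\le\tau_0$,
$$
\sup_{|z|\le2}|Q_\xi(\tau z)|\le c\sup_{1/2\le z\le1}Q_\xi(\tau z)\le c\sqrt2\,Q_\xi(\tau).
$$
On $[\tau_0,\infty)$, the least eigenvalue of $(e^{-\tau(j-l)^2})_{j,l}$ is positive and continuous and tends to one, so it is bounded below. Also $|Q_\xi(t)|\le k\|\xi\|^2$ for $\operatorname{Re}t\ge0$. This proves (9).

By (9) and Schwarz's lemma,
$$
|Q_\xi(t)-Q_\xi(\tau)|\le\tfrac12Q_\xi(\tau)\qquad\text{if }|t-\tau|<\gamma_k\tau,\quad\gamma_k=\{2(c_k+1)\}^{-1}. \tag{10}
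$$
The union of these discs over $\tau>0$ is the sector $\mathcal S_k$. The condition in (10) is unchanged when $t$ and $\tau$ are both multiplied by $u>0$.

Write $M(du)=\sum_{a\le r}v_a(u)v_a(u)^{\mathsf T}\operatorname{tr}M(du)$ and $\xi^a_j(u)=v_a(u)^{\mathsf T}\zeta_j$. Then
$$
\zeta^{\mathsf T}\Sigma(t)\zeta=\int\sum_aQ_{\xi^a(u)}(ut)\operatorname{tr}M(du).
$$
Integrating (10) gives (8) with $\Sigma_0=\Sigma(\tau)$, which is positive definite by (F1).

*The limit.* If $A=\prod_j\varphi_j(o_j)$, put $f_j(z)=\int\varphi_j\,dK_z$ and fix a unit vector $e$. Then $H_A(t)=\mathbb E\prod_jf_j(\Gamma_{j\sqrt t\,e})$. By (F2) this tends to $\mathbb E\prod_jf_j(\Gamma_0)=H_A(0)$. ∎

**Lemma 3 (Planar sets).** A planar set satisfying the density condition of Theorem 3(a) has $\Lambda\{T(\mathcal D)\}=\infty$.

*Proof.* For large $x$, the centred disc of radius $\sqrt x/2$ contains at least $cx$ sites, and their squared distances are at most $x$. By [14], $\#\{t\in T(\mathcal D):t\le x\}\ge c'x/\log x$. Therefore
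$$
\Lambda\{T(\mathcal D)\}=\int_1^\infty\#\{t\in T(\mathcal D):t\le x\}\,x^{-2}\,dx=\infty.\qquad∎
$$

*Proof of Theorem 1.* A bounded random vector is determined in law by its mixed moments. The law of $\mathbf K$ is therefore determined by the numbers $\mathbb E\prod_{j\le k}\int\varphi_j\,d\mathbf K=H_A(0)$, where $A=\prod_j\varphi_j$ and $|\varphi_j|\le1$. Fix such an $A$ with $k\ge2$, and two models with the same observed law. Write $H_A$ and $H_A'$ for their functions (2). Since $C(b)\to0$, one value of $b$ serves both models in Lemma 1.

(a) For a nonzero lattice vector $v$, $H_A(\|v\|^2)=\mathbb EA(O_v,\dots,O_{kv})$. So $H_A-H_A'$ vanishes on $T=T(\mathcal D)$.

The real zeros of a nonzero bounded holomorphic function on $\{\operatorname{Re}t>b\}$ satisfy Blaschke's condition $\sum(t-b)/\{1+(t-b)^2\}<\infty$ [23, Chapter 15]. Lemma 3, applied to a sublattice of rank two, gives $\Lambda(T)=\infty$. Since $T$ has finitely many points in each bounded interval, $T\cap(b,\infty)$ violates Blaschke's condition. Thus $H_A=H_A'$ on the half-plane, and by the identity theorem on $\mathcal S_k$. Letting $t\downarrow0$ gives $H_A(0)=H_A'(0)$.

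(b) This is the case $N=\{0\}$ of the first step in the proof of Proposition 1 below. That step does not use Assumption 2.

(c) For a configuration $x=(x_1,\dots,x_k)$ of distinct points, let $D(x)=(\|x_j-x_l\|)_{j<l}$. Let $\Psi(x)$ be the difference between the means of $A$ at $x$ under the two models. By Lemma 2, each mean is a holomorphic function, near the origin, of the finitely many variables $e^{-D_{jl}(x)/\ell_a}$. Collecting terms in the two Taylor series gives, for some $b'$,
$$
\Psi(x)=\sum_\lambda q_\lambda e^{-\langle\lambda,D(x)\rangle}\quad\text{if }\min_{j<l}D_{jl}(x)\ge b',\qquad\sum_\lambda|q_\lambda|e^{-b'|\lambda|_1}<\infty.
$$
The $\lambda$ are distinct vectors with nonnegative entries, and only finitely many lie in any bounded set.

The functions $D_{jl}$ are linearly independent, because $D_{jl}$ is the only one that fails to be differentiable where just $x_j$ and $x_l$ coincide. They are real analytic on the set of configurations of distinct points, which is connected since $d\ge2$. Avoiding countably many null sets, we can thus choose $x$ so that the numbers $\langle\lambda,D(x)\rangle$ are all different.

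Suppose some $q_\lambda\ne0$, and let $\lambda^*$ minimize $\langle\lambda,D(x)\rangle$ among such $\lambda$. By local finiteness there is $\kappa>0$ with $\langle\lambda-\lambda^*,D(x)\rangle\ge\kappa(1+|\lambda|_1)$ for all the others. Relative density supplies sites $s_j=Rx_j+O(1)$ as $R\to\infty$, and $\Psi(s)=0$ at these sites. For a constant $c$, therefore,
$$
|q_{\lambda^*}|\le\sum_{\lambda\ne\lambda^*}|q_\lambda|e^{-(\kappa R-c)(1+|\lambda|_1)}\to0,
$$
a contradiction. All $q_\lambda$ vanish, so $H_A(t)=H'_A(t)$ for all large $t$. Lemma 1 now gives $H_A(0)=H_A'(0)$. ∎

*Proof of Theorem 2.* For almost every $z$, unconfoundedness and positivity given $X$ hold conditionally on $\Gamma_0=z$. The conditional law of $Y(w)$ given $(X,W,\Gamma_0)=(x,v,z)$ is then $K_z(dy\mid x,w)$. Positivity makes this kernel unique for $K_z$-almost every $x$. Integrating proves (3).

The double integral in (3) is a measurable function of $\mathbf K$. Indeed, conditional laws on standard Borel spaces can be chosen jointly measurable in the measure and the conditioning point, as martingale limits along generating finite partitions. Theorem 1 identifies its expectation. ∎

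*Proof of Proposition 1.* *Step 1.* Choose disjoint translates $i_j+N$, $j\le k$, and form the blocks $B_j=(X_{i_j},W_{i_j+N},Y_{i_j})$. Given the sites and the field, the blocks are independent. The law of $B_j$ is a fixed kernel $K^N$ evaluated at the field values on its $|N|$ sites.

For bounded $\varphi_j$, put $f_j(z)=\int\varphi_j\,dK^N_z$. The conditional mean of $\prod_j\varphi_j(B_j)$ given the positions $x=(x_{ja})_{j\le k,\,a\in N}$ is
$$
G(x)=\mathbb E\prod_jf_j\bigl\{(\Gamma_{x_{ja}})_{a\in N}\bigr\}.
$$
By (F1) and Lemma 2, $G$ is real analytic on the connected set of configurations of distinct points. The law of the data determines $G$ almost everywhere on a product of balls, and hence on that whole set.

Fix distinct points $y_a$, $a\in N$, and a unit vector $e$. Take $x_{ja}=y_a+j\epsilon e$ and let $\epsilon\downarrow0$. By stationarity and (F2), $G(x)\to\mathbb E\prod_jf_j(\Gamma_y)$, where $\Gamma_y=(\Gamma_{y_a})_{a\in N}$. This identifies the law of the random measure $K^N_{\Gamma_y}$.

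*Step 2.* Place one block at the positions $y_a$. Given $\Gamma_y$, its units are independent. Hence $Y_0(\mathbf w)\perp\!\!\!\perp W_N\mid X_0,\Gamma_y$, and $P(W_N=\mathbf w\mid X_0,\Gamma_y)$ is a product of positive factors. The proof of Theorem 2 now applies with exposure $W_N$. ∎

### A.2. Extrapolation and the dichotomy

*Proof of Proposition 2.* For $f,h\in L^2\{N(0,I_r)\}$, let $f_m$ and $h_m$ be the symmetric tensors of normalized Hermite coefficients of order $m$. Mehler's formula gives, with $t=\|s-s'\|^2$,
$$
\operatorname{Cov}\{f(\Gamma_s),h(\Gamma_{s'})\}=\sum_{m\ge1}\langle f_m,C(t)^{\otimes m}h_m\rangle=\int e^{-ut}\mu_{fh}(du),
$$
where
$$
\mu_{fh}(E)=\sum_{m\ge1}\bigl\langle f_m,\;M^{\otimes m}\{u_1+\dots+u_m\in E\}\,h_m\bigr\rangle.
$$
For each Borel set $E$ this is a positive semidefinite symmetric form in $(f,h)$. So $\mu_{ff}$ is a measure of mass $\operatorname{Var}f$, and $|\mu_{fh}|\le(\mu_{ff}+\mu_{hh})/2$. Take $f=\mathbb E(W\mid\Gamma)$ and $h=\mathbb E(Y\mid\Gamma)$. Conditional independence of distinct units gives the representation of $g_{WY}$. Since $g_{WY}(0)=\mathbb E(fh)$ and $g_{WW}(0)=\mathbb Ef^2$, equation (5) follows.

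The partial fraction identity $\prod_jt_j/(t_j+z)=\sum_j\omega_jt_j/(t_j+z)$ shows that $\sum_j\omega_j=1$ and $P(\Xi>u)=\sum_j\omega_je^{-t_ju}$. The extrapolation error is therefore $\int P(\Xi\le u)\mu_{WY}(du)=\mathbb E\,\mu_{WY}[\Xi,\infty)$. Since $1+x\ge2^x$ on $[0,1]$,
$$
P(\Xi\le\Lambda/2)\le e^{\Lambda/2}\,\mathbb Ee^{-\Xi}=e^{\Lambda/2}\prod_j(1+1/t_j)^{-1}\le e^{\Lambda/2}2^{-\Lambda}\le e^{-\Lambda/6}.
$$
Finally, $|\omega_j|\le(t_J/h)^{J-1}/\{(j-1)!(J-j)!\}$. These bounds sum to $(2t_J/h)^{J-1}/(J-1)!\le e^{2t_J/h}$. ∎

The next lemma is a quantitative form of the Blaschke-product argument for the necessity of Müntz's condition [23, Chapter 15].

**Lemma 4 (An invisible measure).** Let $T_0\subset[1,\infty)$ have $\Lambda(T_0)<\infty$, let $U\ge1$, and put $\Lambda_*=U+\Lambda(T_0)$. There is a signed measure $\nu$ on $[U,\infty)$ with $\int e^{u/(8\Lambda_*)}|\nu|(du)\le4$ whose Laplace transform satisfies
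$$
\widehat\nu(0)=1,\qquad\widehat\nu=0\ \text{on }T_0,\qquad|\widehat\nu(t)|\le e^{-Ut}\quad(t\ge0).
$$

*Proof.* Put $\epsilon=1/(4\Lambda_*)\le1/4$ and
$$
h(z)=\frac1{1+\Lambda_*z}\prod_{t\in T_0}\frac{t-z}{t+z}.
$$
The product converges locally uniformly for $\operatorname{Re}z>-1$. For $\operatorname{Re}z\ge-\epsilon$, its factors have modulus at most $(t+\epsilon)/(t-\epsilon)\le e^{8\epsilon/(3t)}$, so the product has modulus at most $e^{2/3}<2$. Hence $|h(x+iy)|^2\le4/(9/16+\Lambda_*^2y^2)$ for $x\ge-\epsilon$.

By the Paley–Wiener theorem [23, Theorem 19.2], $h(z)=\int_0^\infty e^{-zu}\phi(u)\,du$ with $\int e^{2\epsilon u}|\phi|^2\le8/(3\Lambda_*)$. The function $\phi$ is real because $h$ is real on the real axis. Cauchy–Schwarz gives $\int e^{\epsilon u/2}|\phi|\le(32/3)^{1/2}$.

Let $\nu(du)=\phi(u-U)\,du$ on $[U,\infty)$. Then $\widehat\nu(t)=e^{-Ut}h(t)$, which has the three stated properties. The exponential moment is at most $e^{1/8}(32/3)^{1/2}<4$. ∎

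**Two families of models.** Fix such a $\nu$ and $0<\eta_0\le1/8$. Let $\rho$ be the sum of a unit mass at $u=1$ and $\eta_0|\nu|$. Its total mass $v$ lies in $[1,3/2]$. For $|\eta|\le\eta_0$ take $r=2$ and
$$
M_\eta=\begin{pmatrix}\rho&-\eta\nu\\-\eta\nu&\rho\end{pmatrix},\qquad V_s=\Gamma_s+e_s,\qquad e_s\overset{\rm iid}\sim N\left\{0,\begin{pmatrix}1&\eta\\\eta&1\end{pmatrix}\right\}.
$$
The measure $M_\eta$ is positive semidefinite and is carried by $[1,\infty)$. After normalization $\|C(t)\|_{\rm op}\le e^{-t}$, so (7) holds.

For every $\eta$, $\operatorname{Var}V_s=(1+v)I_2$. The only covariances of $V$ that depend on $\eta$ are
$$
\operatorname{Cov}(V_{s,1},V_{s',2})=-\eta\,\widehat\nu(\|s-s'\|^2),\qquad s\ne s'. \tag{11}
$$

In the *Gaussian family*, $(W,Y)=V$. Then $\theta=\eta$.

In the *binary family*, $Y=\mathbf 1(V_2>0)$. With probability $1/2$ we set $W=\mathbf 1(V_1>0)$, and otherwise $W$ is an independent fair coin. The propensity is $\pi=1/4+\Phi(\Gamma_1)/2$, where $\Phi$ is the standard normal distribution function. The same conditional law of $(W,Y)$ arises if, given $\Gamma$, we draw $Y(w)$ independently of $W$ with success probability $P(Y=1\mid W=w,\Gamma)$. This version satisfies Assumption 2.

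By Slepian's inequality, $\operatorname{Cov}(W,Y\mid\Gamma)$ has the sign of $\eta$. Unconditionally $\operatorname{Cov}(W,Y)=0$, so the Gaussian quadrant formula gives
$$
\mathbb E\operatorname{Cov}(W,Y\mid\Gamma)=-\tfrac12\operatorname{Cov}\{\Phi(\Gamma_1),\Phi(\Gamma_2)\}=\frac1{4\pi}\arcsin\frac\eta{1+v}.
$$
Now $\operatorname{Var}(W\mid\Gamma)\le1/4$ and $\Delta=\mathbb E\{\operatorname{Cov}(W,Y\mid\Gamma)/\operatorname{Var}(W\mid\Gamma)\}$. Consequently
$$
\operatorname{sign}\theta=\operatorname{sign}\Delta=\operatorname{sign}\eta,\qquad|\theta|,\ |\Delta|\ge|\eta|/8. \tag{12}
$$

*Proof of Theorem 3.* (a) Choose finite node sets in $T(\mathcal D)$ with $\Lambda\to\infty$. By (6), the extrapolation error is at most
$$
|\mu_{WY}|[\Lambda/2,\infty)+e^{-\Lambda/6}|\mu_{WY}|(0,\infty)\to0.
$$
Thus $g_{WY}(0)$ is a limit of observable quantities, and so is $g_{WW}(0)$. Equation (5) identifies $\theta$. The planar assertion is Lemma 3.

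(b) Use the binary family with $T_0=T(\mathcal D)$, $U=1$ and $\eta_0=1/8$. By (11), the law of the data does not depend on $\eta$. Apply (12) with $\eta=-1/8$, $0$ and $1/8$. ∎

### A.3. Consistency and minimax rates

**Lemma 5 (Cluster averages).** Assume (7). Let $s_1,\dots,s_m$ be distinct sites, and let $I_i$ be a set of $k$ sites within distance $R\ge1$ of $s_i$. Suppose $\operatorname{Var}(\Gamma_{I_i})\succeq\lambda I$ with $0<\lambda\le1$. If $Z_i$ is a Hilbert-valued function of $O_{I_i}$ with $\mathbb E\|Z_i\|^2\le1$, then
$$
\mathbb E\Bigl\|m^{-1}\sum_i(Z_i-\mathbb EZ_i)\Bigr\|^2\le c_{d,\beta}\,(kR/\lambda)\,m^{-\beta/d}.
$$

*Proof.* For $i\ne j$, let $x=\|s_i-s_j\|$ and $c_{ij}=\mathbb E\langle Z_i-\mathbb EZ_i,Z_j-\mathbb EZ_j\rangle$.

If $x\ge4R$, the clusters are at least $x/2$ apart. The variables $Z_i$ and $Z_j$ are then conditionally independent given $\Gamma$, so in $c_{ij}$ they may be replaced by their conditional means. The maximal correlation of two jointly Gaussian vectors equals their largest canonical correlation [24]. Here that is at most $k(x/2)^{-2\beta}/\lambda$. Applying this coordinatewise, with Cauchy–Schwarz, gives $|c_{ij}|\le2(k/\lambda)x^{-\beta}$.

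If $x<4R$, then $|c_{ij}|\le1\le4Rx^{-\beta}$.

By separation, the $p$th nearest site to $s_i$ is at distance at least $c_dp^{1/d}$. Summing the bounds, and using $\sum_{p\le m}p^{-\beta/d}\lesssim m^{1-\beta/d}$, proves the lemma. ∎

*Proof of Theorem 4.* By scaling, assume that the outcomes have norm at most one. Let $H_k$ be the Hilbert-valued function (2) for $A_k$.

*The matching limit.* We first show that $H_k(1/k)\to\mathbb EY(w)$. Fix $q$, and let $p_q(t)$ be the probability, at squared step $t$, of finding no match among the first $q$ units. For $k\ge q$,
$$
\|H_k(t)-H_q(t)\|\le p_q(t).
$$
Since $X$ takes finitely many values, $A_q$ and the no-match indicator are finite sums of products of functions of single observations. By (F2), $H_q(t)\to H_q(0)$ and $p_q(t)\to p_q(0)$ as $t\downarrow0$.

At $t=0$ the units are i.i.d. given $\mathbf K$. By positivity a match eventually occurs, and given $\mathbf K$ and $X_1=x$ its outcome has law $\mathbf K(dy\mid x,w)$. As $q\to\infty$, therefore, $p_q(0)\to0$, and $H_q(0)\to\mathbb EY(w)$ by (3). The claim follows.

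*The weights.* Put $b_k=(2k)^k$, $\Omega_k=\mathcal S_k\cup\{\operatorname{Re}t>b_k\}$ and $T_k=T(\mathbb Z^d)\cap(b_k,\infty)$. The bounded holomorphic functions on $\Omega_k$ form a weak-* closed subspace of $L^\infty(\Omega_k)$. This subspace is thus the dual of a quotient of $L^1(\Omega_k)$. By the mean value property, point evaluations belong to that quotient.

As in the proof of Theorem 1(a), only the zero function vanishes on $T_k$. By Hahn–Banach, the evaluations at points of $T_k$ span a dense subspace of the quotient. Hence there are finitely supported weights $a^{(k)}_t$, $t\in T_k$, such that
$$
\Bigl|H(1/k)-\sum_ta^{(k)}_tH(t)\Bigr|\le2^{-k^2}\sup_{\Omega_k}|H| \tag{13}
$$
for all bounded holomorphic $H$. We use (13) only for functions that are real on the real axis, so we may replace the weights by their real parts.

Let $k_n$ be the largest $k$ for which $\sum_t|a^{(k)}_t|\le\log n$ and $k\sqrt t\le\log n$ throughout the support. This is well defined for large $n$, and $k_n\to\infty$. Set $a_{n,t}=a_t^{(k_n)}$.

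*Bias and variance.* If $k\ge\max(r,1/\beta)$, then (7) gives $k\|C(b_k)\|_{\rm op}\le1/2$. Apply Lemma 1 and (13) to $\langle h,H_k\rangle$ for each unit vector $h$. This yields
$$
\Bigl\|H_k(1/k)-\sum_ta_t^{(k)}H_k(t)\Bigr\|\le2^{-3k^2/4}.
$$
Since $\widehat H_k(t)$ is unbiased for $H_k(t)$, the bias of the estimator tends to zero.

For large $n$, each $\widehat H_{k_n}(t)$ in use averages at least $n/2$ clusters. These satisfy Lemma 5 with $R=\log n$ and $\lambda=1/2$. The variance of the weighted sum is therefore $O\{(\log n)^4n^{-\beta/d}\}$, which tends to zero. ∎

*Proof of Theorem 5.* Constants may depend on $\alpha$, $\beta$, $B$, $d$ and the jitter radius.

By Landau's theorem [25], the number of sums of two squares up to $x$ has order $x/\sqrt{\log x}$. By Legendre's theorem, every positive integer congruent to $1$ modulo $4$ is a sum of three squares. Partial summation gives
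$$
\Lambda\{T(\mathbb Z^d)\cap[1,x]\}\asymp1,\quad\sqrt{\log x},\quad\log x\qquad\text{for }d=1,\quad d=2,\quad d\ge3. \tag{14}
$$
Let $\Lambda_n$ equal $1$, $(\log\log n)^{1/2}$, $\log\log n$ and $\log n$ in the four cases of the theorem. We show that the minimax error has order $\Lambda_n^{-\alpha}$.

*Upper bounds.* The numerator of (5) lies in $[-\sqrt B,\sqrt B]$, and its denominator is at least $1/B$. So $\theta$ is bounded, which settles the case of $\mathbb Z$.

In the other cases, project the estimated numerator and denominator onto these ranges, where the ratio is Lipschitz. Lemma 5 estimates $\mathbb E(WY)$ and $\mathbb EW^2$ at a polynomial rate. It remains to estimate $g(0)$ for $g=g_{WY}$ and $g=g_{WW}$. By (6) and the tail bound,
$$
\mathbb E\Bigl|\sum_j\omega_j\widehat g(t_j)-g(0)\Bigr|\lesssim\Lambda^{-\alpha}+\sum_j|\omega_j|\;\max_j\mathbb E|\widehat g(t_j)-g(t_j)|. \tag{15}
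$$
Pairs of sites satisfy Lemma 5 with $\lambda=1-2^{-\beta}$, and the products $W_sY_{s'}$ and $W_sW_{s'}$ have second moments at most $B$.

On $\mathbb Z^d$, $d\ge2$, take as nodes all squared distances up to $\sqrt{\log n}$. Let $\widehat g(t)$ average the relevant product over the pairs $(s,s+v_t)$. Then $\Lambda\asymp\Lambda_n$ by (14). The nodes are integers, so $\sum_j|\omega_j|\le e^{2\sqrt{\log n}}$. By Lemma 5, the last term of (15) is at most $n^{-\beta/(2d)+o(1)}$.

On a jittered grid, use the disjoint pairs $(i,i+e_1)$ whose first index coordinate is odd. Their squared lengths are i.i.d., with density bounded below on some interval $[4,4+a]$, $0<a\le1$. Take $J=\lceil c\log n\rceil$ and $t_j=4+a(j-1)/J$. Let $\widehat g(t_j)$ average over the pairs with squared length in $[t_j,t_j+n^{-1/4}]$.

By Chernoff's bound, every bin contains at least $c'n^{3/4}$ pairs, except on an event of probability $O(1/n)$. On that event set $\widehat\theta=0$. Otherwise condition on the sites. Each $\widehat g(t_j)$ has bias $O(n^{-1/4})$, because $g'$ is bounded on $[1,\infty)$. By Lemma 5, it has standard deviation $O\{n^{-3\beta/(8d)}\}$. Moreover $\Lambda\ge J/5$ and $\sum_j|\omega_j|\le e^{10J/a}$. For small $c$ the last term of (15) is polynomially small, and the total error is $O\{(\log n)^{-\alpha}\}$.

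*Lower bounds.* On $\mathbb Z^d$, apply Lemma 4 with $U=1$ and $T_0=T(\mathbb Z^d)\cap[1,2\log n]$. Then $\Lambda_*\asymp\Lambda_n$ by (14). For an arbitrary separated design, including every realization of a jittered grid, take $U=2\log n$ and $T_0=\varnothing$, so that $\Lambda_*=2\log n$. In both cases $|\widehat\nu(t)|\le n^{-2}$ at every squared distance $t$ in the design.

Put $\eta_0=\Lambda_*^{-\alpha}/8$. We check that both families of Section A.2 lie in $\mathcal P(\alpha,\beta,B)$. The exponential moment in Lemma 4 gives
$$
\int u^\alpha\rho(du)\le1+4\eta_0\sup_{u>0}u^\alpha e^{-u/(8\Lambda_*)}\le c_\alpha.
$$
In the Gaussian family, $\mu_{WW}=\mu_{YY}=\rho$.

In the binary family, $\mu_{YY}=4\mu_{WW}$ has Laplace transform $(2\pi)^{-1}\arcsin\{\widehat\rho(t)/(1+v)\}$. The Taylor coefficients of the arcsine lie in $[0,1]$, and $v/(1+v)\le3/5$. Hence
$$
\mu_{YY}\le\sum_{m\ge1}(3/5)^m(\rho/v)^{*m},\qquad\int u^\alpha\mu_{YY}(du)\le c_\alpha\sum_{m\ge1}(3/5)^mm^{\alpha+1}.
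$$
Markov's inequality gives the tail bounds in both families. The fourth moments are at most $19$, and $\mathbb E\operatorname{Var}(W\mid\Gamma)\ge3/16$. So membership holds for all $B$ above a constant $B_\alpha$.

Let $\Sigma_\eta$ be the covariance matrix of the $2n$ coordinates of $V$. By (11), $\|\Sigma_{\eta_0}-\Sigma_0\|_F\le1/(4n)$, while $\Sigma_0\succeq I$. The Kullback–Leibler divergence between the two Gaussian laws is therefore at most $\frac12\|\Sigma_{\eta_0}-\Sigma_0\|_F^2$. By Pinsker's inequality, their total variation distance is at most $1/(8n)$. The same bound holds for the binary data, which are a fixed randomized function of $V$, and after averaging over random sites.

The targets at $\eta=0$ and $\eta=\eta_0$ differ by $\eta_0$ in the Gaussian family, and by at least $\eta_0/8$ in the binary family by (12). Le Cam's two-point inequality bounds the minimax error below by a constant multiple of $\eta_0\asymp\Lambda_*^{-\alpha}$. This holds for $\theta$ in either family and for $\Delta$ in the binary family. ∎
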